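\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\title{Mean-Based Learning Agents Can Cycle\\ Despite Ordinal Complementarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nisan and Zerah recently showed that a wide class of learning agents reaches competitive prices in the Logit duopoly. That market has ordinal strategic complementarities, and a long-standing conjecture says that this property alone makes fictitious play converge. Berger proved the conjecture for $3\times m$ and $4\times4$ games. We show that it fails on an \emph{open set} of $5\times5$ games, from an open set of initial beliefs, even when payoffs are strictly log-supermodular. The cycle that we construct traps fictitious play in continuous and discrete time, all Mean-Based agents, and stochastic fictitious play with small noise. The same happens in a Bertrand duopoly with six prices, substitute goods and log-supermodular demand. In larger games the trap can contain all but an arbitrarily small fraction of the initial beliefs.
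\end{abstract}

\section{Introduction}

When sellers hand their pricing to learning algorithms, we would like to know where the prices end up. Simulations show that some algorithms collude \cite{CCDP20}, while others provably do not. Mean-Based agents \cite{BMSW18} abandon iteratively dominated actions \cite{BDO24}. Nisan and Zerah \cite{NZ26} proved the same for their larger class of Domination-Avoiding agents, and showed that in the Logit duopoly only nearly competitive prices survive.

Their elimination argument works inwards from the highest and the lowest price. This is typical of games with \emph{ordinal strategic complementarities}, also called single-crossing or quasi-supermodular games: if a higher action is better against some action of the rival, then it is also better against every higher action of the rival. In such games elimination stops at the smallest and the largest pure equilibrium \cite{MR90,MS94}. When these two are far apart, it says little about what the agents do.

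Do the agents still converge? For fictitious play, the oldest Mean-Based algorithm, they have long been conjectured to do so. The survey \cite{BS25} traces the conjecture to Milgrom and Roberts \cite{MR90}. Krishna \cite{K92} proved convergence in supermodular games with diminishing returns, and Hahn \cite{H99} in $3\times3$ supermodular games. The strongest result for the ordinal class is due to Berger \cite{B07}: continuous-time fictitious play approaches equilibrium in every nondegenerate quasi-supermodular game that has diminishing returns, or has size $3\times m$ or $4\times4$. A claimed proof without such restrictions \cite{H08} turned out to be flawed \cite{B09}. Further positive evidence comes from stochastic fictitious play, which converges in strictly supermodular games \cite{HS02,BF12}.

Our main result refutes the conjecture at the first square size that Berger's theorem leaves open.

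\begin{theorem}\label{thm:five}
(informal) There is an open set of $5\times5$ games with ordinal strategic complementarities in which, from an open set of initial beliefs, fictitious play and all other Mean-Based agents cycle forever and stay bounded away from every Nash equilibrium.
\end{theorem}

A counterexample that rested on ties, on exact symmetry or on special payoffs would leave open the possibility that the conjecture holds generically. Theorem~\ref{thm:five} rules this out. No choice of tie-breaking or of the order of updates, and no small perturbation of payoffs, beliefs or choices, restores convergence.

\subsection*{Traps for Mean-Based Agents}

Our argument resembles that of \cite{NZ26} in one respect. There, one weak requirement on the agents drives a finite chain of eliminations for many algorithms at once, because rare mistakes hardly move empirical averages. Here, play runs through a loop of stages. At each stage all actions but one or two are clearly inferior, so they are almost never played, and this forces the next stage. Our exclusions are temporary and are based on average rewards, so we use the Mean-Based requirement in place of domination avoidance.

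\begin{definition}[$\delta$-Mean-Based]
An agent is $\delta$-Mean-Based if, for all sufficiently large $t$ and after every history of $t$ rounds, it has probability at most $\delta$ of choosing an action whose average reward over that history is more than $\delta$ below the best one.
\end{definition}

We call the pair of empirical frequencies of the two players, including any prior, the \emph{beliefs}. Play \emph{$\eta$-cycles} if the beliefs do not converge and always stay at $\ell_1$-distance at least $\eta$ from the set of Nash equilibria.

\begin{definition}[Trap]
A nonempty open set $O$ of beliefs is a trap for a set of games if there are $\delta,\eta>0$ such that the following hold in each of these games.
\begin{enumerate}
\item Every continuous-time fictitious play that starts in $O$ $\eta$-cycles. So does discrete-time fictitious play, simultaneous or alternating and with any tie-breaking, from any prior in $O$ of sufficiently large weight.
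\item Fix two $\delta$-Mean-Based agents and $\kappa>0$, and let $t_0$ be sufficiently large. Conditional on any history of $t_0$ rounds whose beliefs lie in $O$, play $\eta$-cycles from then on with probability at least $1-\kappa$.
\end{enumerate}
\end{definition}

The second item covers the following standard algorithms.

\paragraph{Multiplicative Weights} An agent that plays $a$ with probability proportional to $\exp(\lambda_t\cdot\text{cumulative reward of }a)$, where $t\lambda_t\to\infty$, is $\delta$-Mean-Based for every $\delta>0$.

\paragraph{Follow the Perturbed Leader} The same is true of an agent that adds fresh Gaussian noise of scale $\sqrt t$ to the cumulative rewards and plays the maximizer.

\paragraph{Stochastic Fictitious Play} An agent that plays a logit response to the average rewards is $\delta$-Mean-Based once its fixed noise level is small enough.

\medskip
These agents give every finite history positive probability. Hence, in a game with a trap, they cycle with positive probability even when started from scratch. In particular, the convergence theorem of \cite{BF12} does not extend to ordinal complementarities.

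The Logit duopoly belongs to a narrower class: the goods are substitutes and demand is log-supermodular \cite{MR90}. Our second result shows that this structure does not suffice either.

\begin{theorem}\label{thm:bertrand}
There is a nonempty open set of Bertrand duopolies with six prices, substitute goods and strictly log-supermodular demand that has a trap.
\end{theorem}

If we allow more actions, cycling becomes the typical outcome.

\begin{corollary}\label{cor:most}
For every $\kappa>0$ there is a nonempty open set of strictly log-supermodular two-player games with a trap that contains at least a $1-\kappa$ fraction of all beliefs.
\end{corollary}

Several of our tools are classical. Attracting cycles of fictitious play go back to Shapley \cite{S64}; see also \cite{GH95}. Their stability is studied through linear return maps in \cite{KS98} and, recently, in \cite{BP26}. Widely separated payoff scales appear in the counterexample of Foster and Young \cite{FY98}. The persistence of attractors under small mistakes is a theme of \cite{BHS05}, and we prove the simple case that we need. Our contribution is the construction of stable cycles that are compatible with single crossing.

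How can such a cycle be stable? Complementarities suggest positive feedback: if one agent drifts upwards then the other follows, and the drift grows. But single crossing fixes only the \emph{signs} of payoff differences. Against some actions of the rival these differences may be tiny, and while the rival plays such an action the agent's learning almost stops. Our games use these pauses to create negative feedback. They are obtained from supermodular games by multiplying each column by a positive weight, and we make no claim about supermodular games themselves.

\section{Preliminaries and Notations}

\subsection{Ordinal Complementarities}

Each of two players has a finite set of actions $\{1,\dots,m_i\}$ and a payoff matrix $u_i(a,b)$, where $a$ is its own action and $b$ is the rival's. A matrix $u$ is (strictly) \emph{supermodular} if $u(a+1,b)-u(a,b)$ is (strictly) increasing in $b$ for every $a$. It is \emph{strictly log-supermodular} if it is positive and $\log u$ is strictly supermodular. In that case, for $a<a'$ and $b<b'$,
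\[
u(a',b)\ge u(a,b)\quad\Longrightarrow\quad u(a',b')>u(a,b').
\]
This is the strict single-crossing property, so a game with two such matrices is quasi-supermodular. Every nonempty open set of games contains nondegenerate ones, that is, games without ties within a column.

In a \emph{Bertrand duopoly} the actions are prices, costs are zero, and $u_i(a,b)=a\,Q_i(a,b)$ for a positive demand $Q_i$ that is strictly decreasing in $a$. The goods are \emph{substitutes} if $Q_i$ is strictly increasing in $b$. Demand is strictly log-supermodular exactly when profit is.

Two matrices are \emph{equivalent} if they differ by a function of $b$ alone. Equilibria and traps depend only on the equivalence class. We therefore describe a vector $s$ of payoffs by its adjacent differences $(s(2)-s(1),\,s(3)-s(2),\dots)$.

\begin{lemma}[Column Weights]\label{lem:weights}
Let $W$ be supermodular and let $c(b)>0$. Arbitrarily close to the matrix $c(b)W(a,b)$ there is a matrix that is equivalent to a strictly log-supermodular matrix $\pi$. If $c$ is nondecreasing, we may also require that $\pi(a,b)/a$ be strictly decreasing in $a$ and strictly increasing in $b$.
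\end{lemma}

The proof is in Appendix~\ref{app:two}.

\subsection{Fictitious Play and Approximate Play}

Let $U$ be the payoff matrix of a symmetric game. A state is a pair $N=(N_1,N_2)$ of vectors that count how long each player has used each action. Both vectors sum to the time $t$, and the beliefs are $N/t$. The \emph{scores} are $z_1=UN_2$ and $z_2=UN_1$, each taken modulo constant vectors. An action with the highest score is a \emph{leader}.

\begin{definition}[$\delta$-Play]
A $\delta$-play is a Lipschitz path $N(t)$, $t\ge t_0>0$, whose derivatives $\dot N_i$ are probability vectors, with the following property. For each $i$ and $t$, the total mass that $\dot N_i(s)$ puts, over $s\in[t_0,t]$, on actions whose score is more than $\delta s$ below the leader's is at most $\delta t$.
\end{definition}

Continuous-time fictitious play is the same as $0$-play. In discrete-time fictitious play each player picks a leader in every round. In the alternating version, player 2 first adds the current action of player 1 to the counts.

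\section{A Stable Lap Traps All Mean-Based Agents}\label{sec:lap}

Fix a symmetric game $U$ with at least three actions, and let $\sigma$ exchange the two players. Playing the profile $(a,b)$ for a duration $\tau$ adds $\tau U(\cdot,b)$ to $z_1$ and $\tau U(\cdot,a)$ to $z_2$. We look for a finite sequence of such steps that reproduces its starting point, magnified and with the roles exchanged.

\begin{definition}[Lap]
A lap consists of a score pair $z^*$, a number $r>1$, and profiles $p_1,\dots,p_J$ with positive durations, in which every action is used by some player. Playing these steps from $z^*$ must end at $r\sigma z^*$. With $p_{J+1}=\sigma p_1$, we also require:
\begin{itemize}
\item[(L1)] Strictly inside step $j$, each player's action in $p_j$ is its unique leader.
\item[(L2)] The profiles $p_j$ and $p_{j+1}$ differ in the action of one player. At the end of step $j$ this player has exactly two leaders, its old and its new action, and the other player has one.
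\end{itemize}
\end{definition}

Let $\Sigma$ be the hyperplane of score pairs $z$ such that $\sigma z$ satisfies the tie that ends step $J$. Starting from any $z\in\Sigma$, play each $p_j$ until the tie that ends it, formally allowing negative durations. By (L1) and (L2) the gap between the two actions concerned changes at a nonzero rate, so the durations are well-defined linear functions of $z$. Exchanging the players at the end gives a linear \emph{lap map} $P:\Sigma\to\Sigma$ with $Pz^*=rz^*$.

\begin{definition}[Stable Lap]
A lap is stable if $r$ is an algebraically simple eigenvalue of $P$ and all other eigenvalues have modulus less than $r$.
\end{definition}

\begin{theorem}\label{thm:engine}
If $U$ has a stable lap, then some neighborhood of $U$ in the space of all two-player games of that size has a trap $O$. Moreover, let $\widehat U$ be obtained from $U$ by replacing each action of each player by any positive number of identical copies. Then the beliefs whose totals over copies lie in $O$ form a trap for some neighborhood of $\widehat U$.
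\end{theorem}

The proof is in Appendix~\ref{app:three}. Stability means that exact play contracts towards a closed curve of beliefs. Over a bounded stretch of logarithmic time, approximate play stays close to exact play. The contraction absorbs the error made in each stretch, so the argument repeats forever.

\section{Five Actions Suffice for Cycling}\label{sec:five}

Define four payoff vectors by their adjacent differences:
\begin{align*}
v&=(-2,\,4,\,-1,\,-2), & \ell&=(-18,\,-20,\,-29,\,-10),\\
h&=(0,\,0,\,385,\,140), & k&=(240,\,240,\,0,\,0).
\end{align*}
Let $U_\epsilon$ be the symmetric $5\times5$ game whose columns, in order, are
\[
\epsilon^{-2}\ell,\qquad v,\qquad \epsilon v,\qquad \epsilon^{-2}h,\qquad \epsilon^{-1}k .
\]

\begin{lemma}\label{lem:five}
For all sufficiently small $\epsilon>0$, the game $U_\epsilon$ has a stable lap with the profiles
\[
(2,3),\quad(5,3),\quad(1,3),\quad(1,2),\quad(4,2).
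\]
\end{lemma}

The vector $v$ ranks the actions in the order $2,5,1,4,3$, from worst to best. While player 2 uses the middle actions 3 and 2, the scores of player 1 drift along $v$, and its leader runs through this list like a timer. The visits of player 1 to the outer actions $5,1,4$ wind up the timer of player 2, and then the roles are exchanged.

The negative feedback comes from the weak third column. The timer of player 1 almost stops during the step $(1,3)$, and it resumes only when player 2 moves down to action 2. So the further player 2 has been pushed up, the longer player 1 plays the lowest action. The numbers are chosen so that, in the limit $\epsilon\to0$, all eigenvalues of the normalized lap map except the leading one vanish.

Perturbing $U_\epsilon$ and applying Theorem~\ref{thm:engine} gives the formal version of our main result.

\begin{customthm}{1$'$}
There is a nonempty open set of strictly log-supermodular $5\times5$ games that has a trap.
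\end{customthm}

Appendix~\ref{app:four} proves the lemma, the theorem and Corollary~\ref{cor:most}.

\section{Prices May Cycle in a Bertrand Duopoly}\label{sec:bertrand}

To obtain substitute goods from Lemma~\ref{lem:weights} we need nondecreasing column weights, so the pause has to occur at the lowest price. We use the symmetric $6\times6$ game $U^B$ with the following differences $U^B(a+1,b)-U^B(a,b)$.
\[
\begin{array}{c|rrrrrr}
 & b=1 & 2 & 3 & 4 & 5 & 6\\ \hline
a=1 & 0 & -6565 & -2 & -2 & 560 & 2324\\
2 & 0 & -150 & -60 & -60 & 0 & 7200\\
3 & 0 & -32325 & 222 & 222 & 400 & 580\\
4 & 0 & -316 & -158 & -158 & 2370 & 2370\\
5 & 0 & -109 & -44 & -44 & 30 & 5070
\end{array}
\]
Each row is nondecreasing from the second column on. The first column is the limit of a market in which a rival at the lowest price leaves the seller almost no demand.

\begin{lemma}\label{lem:six}
The game $U^B$ has a stable lap with $r=2$ and the profiles
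\[
(6,4),\quad(2,4),\quad(2,3),\quad(1,3),\quad(5,3),\quad(4,3).
\]
\end{lemma}

Here the time that a seller spends at price 1 is invisible to the rival. This slack lets us keep the times spent at prices $2$, $5$ and $6$ in the fixed ratio $1:8:1$ in every lap, so that errors in the counts of these prices are never amplified. Appendix~\ref{app:five} proves the lemma and deduces Theorem~\ref{thm:bertrand}.

\section{Conclusion and Future Work}

Ordinal complementarities confine learning agents between the extreme equilibria, but they do not make the agents converge. The failure is robust, it affects all Mean-Based agents, and it occurs in the class of markets that contains the Logit duopoly. The convergence proved for that duopoly in \cite{NZ26} therefore depends on elimination leaving only a narrow range of prices.

Together with \cite{B07}, our result determines the square sizes for which continuous-time fictitious play approaches equilibrium in every nondegenerate quasi-supermodular game: they are the sizes up to $4\times4$. We leave the sizes $4\times m$ with $m\ge5$ undecided. Our markets are also constructed for the purpose, and the probability that Multiplicative Weights enters the trap from scratch may be very small. It would be interesting to know whether such cycles arise in the demand systems that are used in empirical work.

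\appendix

\section{Deferred Proofs from Section 2}\label{app:two}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Fix a small $\gamma>0$. Let $W'(a,b)=W(a,b)+\gamma ab+Lb$, with $L$ large enough to make $W'$ strictly increasing in $b$. Put $\pi(a,b)=c(b)(K+W'(a,b))$. This matrix is equivalent to $c(b)(W(a,b)+\gamma ab)$, which is as close to $cW$ as we wish. As $K\to\infty$,
\[
(K+W'(a+1,b+1))(K+W'(a,b))-(K+W'(a+1,b))(K+W'(a,b+1))\ \ge\ \gamma K-O(1).
\]
So for large $K$ the matrix $K+W'$ is strictly log-supermodular, and hence so is $\pi$. For large $K$ we also have $a(K+W'(a+1,b))<(a+1)(K+W'(a,b))$, so $\pi/a$ is strictly decreasing in $a$. If $c$ is nondecreasing, then $\pi$ is strictly increasing in $b$.
\end{proof}

\section{Deferred Proofs from Section 3}\label{app:three}

Throughout this appendix, $U$ has a stable lap. We begin with exact play.

\begin{lemma}\label{lem:exact}
There are a closed curve $C$ of beliefs and constants $L,q,\rho_0>0$ with the following properties. The curve is not a single point, its beliefs have full support, and it contains no equilibrium of $U$. Every $0$-play whose beliefs at time $t_0$ are within $\rho\le\rho_0$ of $C$
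\begin{enumerate}
\item[(a)] is within $L\rho\,(t/t_0)^{-q}$ of $C$ at every time $t\ge t_0$, and
\item[(b)] passes within $L\rho$ of every point of $C$ during $[t_0,r^3t_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The curve.} Write $\zeta N=(UN_2,UN_1)$ for the scores of $N$. For $z\in\Sigma$, let $\Delta(z)$ be the pair of counts accumulated during the lap from $z$. It is linear in $z$. Put
\[
N^*=\sum_{j\ge1}r^{-j}\sigma^j\Delta(z^*),\qquad\text{so that}\qquad N^*+\Delta(z^*)=r\sigma N^*.
\]
Both $\zeta N^*$ and $z^*$ solve $(r\sigma-I)z=\zeta\Delta(z^*)$. Since $r>1$, the map $r\sigma-I$ is invertible, and so $\zeta N^*=z^*$.

Start at $N^*$, play the lap, then play its mirror image stretched by $r$, and so on. This is a $0$-play. Its beliefs trace a closed curve $C$ once each time that $t$ is multiplied by $r^2$. The leaders change along $C$, so $C$ is not a point. Every action is used in the lap, so all entries of $N^*$ are positive and the beliefs on $C$ have full support. A player never has more than two leaders on $C$, and there are at least three actions. Hence $C$ contains no equilibrium.

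\emph{Nearby plays follow the lap.} At each point of $C$ some player has a unique leader $b$. The other player has either a unique leader, or two leaders $a$ (old) and $a'$ (new) with $U(a',b)>U(a,b)$. Near this point all remaining actions stay strictly behind. So in any $0$-play near it, the first player uses $b$. In the case of two leaders, the advantage of $a'$ over $a$ then grows at a constant positive rate, and the other player uses $a$ before the tie and $a'$ after it.

Thus, near $C$, a $0$-play is unique and uses the profiles of the lap and its mirror image in order. Each switching time, and the state at that time, is a linear function of the state at any earlier moment of the same step. Consequently, a $0$-play that starts within a small $\rho$ of $C$ stays within $O(\rho)$ of the corresponding points of $C$ for the next three laps. Each lap multiplies time by $r+O(\rho)$. This proves (b). It also shows that the play begins a lap, possibly with the players exchanged, at a state that after rescaling is within $O(\rho)$ of $N^*$.

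\emph{Contraction.} Let $\widetilde\Sigma$ be the space of count pairs $N$ with equal totals and $\zeta N\in\Sigma$. One lap, followed by an exchange of the players, acts on $\widetilde\Sigma$ by the linear map $\widetilde PN=\sigma(N+\Delta(\zeta N))$. On the kernel of $\zeta$ this map equals $\sigma$, whose eigenvalues are $\pm1$. On the quotient by this kernel it is a restriction of $P$. So $r$ is a simple and strictly dominant eigenvalue of $\widetilde P$, with eigenvector $N^*$. Hence there are $\theta<1$ and a linear functional $\alpha$ with $\alpha(N^*)=1$ such that
\[
\|r^{-n}\widetilde P^nN-\alpha(N)N^*\|=O(\theta^n\|N-N^*\|).
\]
For small $\rho$, all iterates therefore stay in the region where play follows the lap. During the $n$-th lap the beliefs are within $O(\theta^n\rho)$ of $C$, and $t/t_0=O(r^n)$. This proves (a).
\end{proof}

Next we allow mistakes.

\begin{lemma}\label{lem:approx}
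For every $\eta>0$ there are $\rho,\delta_0>0$ such that every $\delta_0$-play that starts within $\rho$ of $C$ stays within $\eta$ of $C$ forever, and comes within $\eta$ of every point of $C$ at arbitrarily late times.
\end{lemma}

\begin{proof}
Choose $\rho\le\rho_0$ with $(L+1)\rho\le\eta$, and $\Lambda\ge r^3$ with $L\Lambda^{-q}\le1/2$. Consider a $\delta$-play on a window $[t,\Lambda t]$ whose beliefs at time $t$ are at distance at most $\rho$ from $C$. We claim that if $\delta$ is small enough, then throughout the window its beliefs are within $\rho/2$ of those of some $0$-play that also starts at distance at most $\rho$ from $C$.

By rescaling we may assume $t=1$. The mass of mistakes in the window is then at most $\delta\Lambda$. If the claim fails, take counterexamples with $\delta\to0$. They are uniformly Lipschitz, so a subsequence converges uniformly to a path $N$. Suppose that $a$ is not a leader of player $i$ in $N(s)$. Then, on an interval around $s$, it is behind by a fixed margin in all late members of the subsequence. The mass that they put on $a$ in this interval tends to zero, so $N_i(a)$ is constant there. Thus $N$ is a $0$-play, which contradicts the choice of the counterexamples.

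Let $\delta_0$ be small enough for the claim. By Lemma~\ref{lem:exact}, during the window the $\delta_0$-play stays within $L\rho+\rho/2\le\eta$ of $C$ and passes within $\eta$ of each of its points. At the end of the window its distance from $C$ is at most $L\Lambda^{-q}\rho+\rho/2\le\rho$. The lemma follows by induction over consecutive windows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:engine}]
Choose $\eta>0$ so that $4\eta$ is less than both the diameter of $C$ and the distance from $C$ to the equilibria of $U$. Take $\rho$ and $\delta_0$ from Lemma~\ref{lem:approx}. Let $O$ be the open $\rho$-neighborhood of $C$, and let $\delta=\delta_0/4$.

The equilibrium correspondence is upper hemicontinuous. So there is a neighborhood of $U$ in which every game is entrywise within $\delta$ of $U$ and has all its equilibria within $\eta$ of those of $U$. Fix such a game. By Lemma~\ref{lem:approx}, any $\delta_0$-play of $U$ that starts in $O$ stays at distance at least $\eta$ from the equilibria of this game, and does not converge. It remains to show that the agents generate such a play.

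An action that is within $\delta$ of a best reply in the fixed game is within $3\delta$ of a best reply in $U$. This settles continuous-time fictitious play. In discrete time, let round $t+1$ occupy the interval $[t,t+1)$. Beliefs move by $O(1/t_0)$ within a round, and alternating updates add an error of the same order. So for large $t_0$, an action chosen within $\delta$ of a best reply stays within $\delta_0$ of a best reply in $U$ throughout its round. This settles discrete-time fictitious play with a prior of weight $t_0$.

For a $\delta$-Mean-Based agent, let $M_t$ count the rounds in $(t_0,t]$ in which it chooses an action more than $\delta$ below the best. Each round is counted with conditional probability at most $\delta$. The Azuma--Hoeffding inequality gives $\Pr(M_t>2\delta t)\le e^{-2\delta^2t}$. With probability at least $1-2\sum_{t>t_0}e^{-2\delta^2t}$, both agents therefore have $M_t\le2\delta t$ for all $t$. On this event the interpolated path is a $\delta_0$-play. The probability tends to $1$ as $t_0\to\infty$.

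For $\widehat U$, apply the same argument to the counts summed over copies. Summing over copies maps equilibria of $\widehat U$ to equilibria of $U$, and it does not increase $\ell_1$-distances.
\end{proof}

\section{Deferred Proofs from Section 4}\label{app:four}

\begin{proof}[Proof of Lemma~\ref{lem:five}]
\emph{The timer.} For a score vector with adjacent differences $S=(S_1,S_2,S_3,S_4)$, define
\[
T_1=-S_2-S_3-S_4,\quad T_2=S_1+S_2+S_3+S_4,\quad T_3=-S_1-S_2-S_3,\quad T_4=S_3 .
\]
In the vector $S+\mu v$, the $(j+1)$-th action of the list $2,5,1,4,3$ is ahead of the $j$-th by exactly $\mu-T_j$. Suppose that $0<T_1<T_2<T_3<T_4$. Then, as $\mu$ grows from $0$, the leader runs through this list. It is unique except for a tie between two consecutive actions of the list at each $\mu=T_j$. Write $d_j=T_{j+1}-T_j$, so that
\[
d_1=S_1+2S_2+2S_3+2S_4,\quad d_2=-2S_1-2S_2-2S_3-S_4,\quad d_3=S_1+S_2+2S_3 .
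\]

\emph{The lap map.} Let $S$ and $R$ be the initial scores of players 1 and 2. The last step ends when player 1 ties between 4 and 3, so $\Sigma=\{(S,R):R_3=0\}$. Steps 1, 2, 4 and 5 end when the timer of player 1 reaches $T_1$, $T_2$, $T_3$ and $T_4$. The timer runs at speed $\epsilon$ in the first three steps and at speed $1$ in the last two. Step 3 ends when player 2 ties between 3 and 2, that is, when
\[
R_2+4\tau_1+240\,\epsilon^{-1}\tau_2-20\,\epsilon^{-2}\tau_3=0,
\]
where $\tau_j$ is the duration of step $j$. Hence
\[
\tau_1=\frac{T_1}{\epsilon},\quad
\tau_2=\frac{d_1}{\epsilon},\quad
\tau_3=12d_1+\frac{\epsilon T_1}{5}+\frac{\epsilon^2R_2}{20},\quad
\tau_4=d_2-\epsilon\tau_3,\quad
\tau_5=d_3,
\]
and
\[
P(S,R)=\Big(R+\tau_1v+\epsilon^{-1}\tau_2k+\epsilon^{-2}(\tau_3+\tau_4)\ell+\epsilon^{-2}\tau_5h,\ \ S+T_4v\Big).
\]
As $\epsilon\to0$, the linear map $\epsilon^2P$ converges to
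\[
P_0(S,R)=\big(d_1(k+12\ell)+d_2\,\ell+d_3\,h,\ \ 0\big),\qquad k+12\ell=(24,\,0,\,-348,\,-120).
\]

\emph{Its spectrum.} The nonzero eigenvalues of $P_0$, with their multiplicities, are those of the $3\times3$ matrix whose columns are the values of $(d_1,d_2,d_3)$ at $k+12\ell$, $\ell$ and $h$. This matrix is
\[
\begin{pmatrix}-912&-136&1050\\ 768&144&-910\\ -672&-96&770\end{pmatrix}.
\]
Each row sums to $2$, so $2$ is an eigenvalue. The trace is $2$, and the principal $2\times2$ minors sum to $-26880+3360+23520=0$. So the eigenvalues are $2,0,0$. The corresponding eigenvector of $P_0$ is $(S^0,0)$ with
\[
S^0=(3,\,-10,\,4,\,5),\qquad (T_1,T_2,T_3,T_4)=(1,2,3,4).
\]
By continuity, for small $\epsilon$ the map $\epsilon^2P$ has one simple real eigenvalue near $2$, and all its other eigenvalues are near $0$. We may choose its eigenvector $z^*=(S,R)$ so that it tends to $(S^0,0)$. Let $r\approx2/\epsilon^2$ be the corresponding eigenvalue of $P$. At $z^*$ all durations are positive, and $(\epsilon\tau_1,\epsilon\tau_2,\tau_3,\tau_4,\tau_5)\to(1,1,12,1,1)$.

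\emph{The leaders.} It remains to check (L1) and (L2) at $z^*$. For player 1 they follow from the description of the timer. In particular, at the end of step 3 the timer is strictly between $T_2$ and $T_3$, since $\tau_3,\tau_4>0$.

Player 2 starts from $R=(S+T_4v)/r$, whose leaders are exactly 3 and 4. Step 1 adds a multiple of $v$, which has its unique maximum at 3. Step 2 adds a multiple of $k$, which is also maximal at 3. So 3 is the unique leader from just after the start until the end of step 2. Multiplied by $\epsilon^2$, the scores of player 2 at the ends of steps 2, 3, 4 and 5 tend to
\[
(240,240,0,0),\quad(24,0,-348,-120),\quad(6,-20,-377,-130),\quad(6,-20,8,10).
\]
Steps 3 and 4 add multiples of the strictly decreasing vector $\ell$, so action 3 stays strictly ahead of 4 and 5. The first difference stays positive, so action 2 stays strictly ahead of 1. The second difference decreases strictly and vanishes at the end of step 3. Thus the leader is 3 in step 3 and 2 in step 4, with a tie between these two alone at the switch. Finally, 2 is the unique leader at both ends of step 5, and hence throughout it. The next profile is $(3,2)=\sigma(2,3)$, as required.
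\end{proof}

\begin{proof}[Proof of Theorem 1$'$]
Fix $\epsilon$ as in Lemma~\ref{lem:five}. By Theorem~\ref{thm:engine}, an open neighborhood of $U_\epsilon$ has a trap. Choose a symmetric game $U'$ in it by slightly increasing all adjacent differences in columns 4 and 5. The differences are now negative in column 1 and positive in columns 4 and 5.

Set $c(2)=1$ and $c(3)=\epsilon$. Choose $c(1)>0$ so small that the differences of $U'(\cdot,1)/c(1)$ are below those of $v$. Choose $c(4)>0$ so small that the differences of $U'(\cdot,4)/c(4)$ are above those of $v$. Finally, choose $c(5)>0$ so small that the differences of $U'(\cdot,5)/c(5)$ are larger still. Then $W(a,b)=U'(a,b)/c(b)$ is supermodular.

By Lemma~\ref{lem:weights}, some game in the neighborhood is equivalent to a strictly log-supermodular game $\pi$. All games close enough to $\pi$ are strictly log-supermodular and equivalent to games in the neighborhood. They therefore share its trap.
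\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:most}]
Let $O$ be the trap that Theorem~\ref{thm:engine} gives for $U_\epsilon$. Choose rational beliefs $(x_1,x_2)\in O$ with full support, and a large common denominator $n$. Replace action $a$ of player $i$ by $nx_i(a)$ copies, adjacent in the order.

If a belief over the $n$ new actions is drawn uniformly from the simplex, its totals over copies have a Dirichlet distribution with mean $x_i$ and variances at most $1/n$. By Chebyshev's inequality, for large $n$ the totals of both players lie in $O$ with probability at least $1-\kappa$. By Theorem~\ref{thm:engine}, these beliefs form a trap for a neighborhood of the enlarged game.

Now take $U'=cW$ as in the preceding proof, so close to $U_\epsilon$ that its enlargement lies in this neighborhood. Copying rows and columns of $W$ preserves supermodularity. So we may apply Lemma~\ref{lem:weights} to each player's matrix and conclude as before.
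\end{proof}

\section{Deferred Proofs from Section 5}\label{app:five}

\begin{proof}[Proof of Lemma~\ref{lem:six}]
The scores $s$ of a player depend only on four numbers. These are the times $x$, $y$ and $z$ that the rival has spent at prices $2$, $5$ and $6$, and the time $m$ that it has spent at prices 3 and 4 together. Put
\[
F=5x+2m-240z,\qquad G=4x+2m-30y-30z,\qquad H=-1640x+140y+521z .
\]
The rows of the table in Section~\ref{sec:bertrand} are $4H-F$, $-30F$, $31F+80G+20H$, $-79G$ and $-21F-G$. Equivalently,
\begin{align*}
s(6)-s(3)&=10(F+2H), & s(2)-s(6)&=20(F-H), & s(1)-s(2)&=F-4H,\\
s(5)-s(1)&=G+24H, & s(4)-s(5)&=79G .
\end{align*}
Each of these five expressions increases with $m$. If they vanish at increasing values of $m$, then as $m$ grows the leader runs through $3,6,2,1,5,4$, with a two-way tie at each of these values.

\emph{The lap.} Initially let $(x,m,y,z)$ be $(2,233,16,2)$ for player 1 and $(1,244,8,1)$ for player 2. Player 2 uses only prices 3 and 4 during the lap, so for player 1 only $m$ changes, and
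\[
F=2m-470,\qquad G=2m-532,\qquad H=2 .
\]
The five expressions vanish at $m=233,236,239,242,266$. So player 1 uses the prices $6,2,1,5$ for the durations $3,3,3,24$, and then uses price 4.

Meanwhile $m=244$ for player 2, whose scores, normalized by $s(3)=0$, are as follows.
\[
\begin{array}{l|c|rrrrr}
 & (x,y,z) & s(1) & s(2) & s(4) & s(5) & s(6)\\ \hline
\text{start} & (1,8,1) & 7839 & 7590 & 25623 & 8085 & 2550\\
\text{after price 6} & (1,8,4) & -20733 & -14010 & 27363 & 16935 & 26610\\
\text{after price 2} & (4,8,4) & -588 & -13560 & -69612 & -80988 & -71640\\
\text{after price 5} & (4,32,4) & -14028 & -13560 & -60012 & -14508 & -4440
\end{array}
\]
Scores are linear between consecutive rows, and they do not move while player 1 uses price 1. The unique leader is 4 in the first two rows and 3 in the last two. In both middle rows, 3 is strictly ahead of 1 and 2, and 4 is strictly ahead of 5 and 6. So player 2 switches exactly once, from 4 to 3, strictly inside the period in which player 1 uses price 2. No third price is tied at that moment.

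In the last step, $(4,3)$, the value of $m$ grows for both players. Player 2 now has $(x,y,z)=(4,32,4)$, so its five expressions vanish at twice the values above. It keeps price 3 until $m=466$, where it ties with price 6. This takes $222$ units of time. The final values of $(x,m,y,z)$ are $(2,488,16,2)$ for player 1 and $(4,466,32,4)$ for player 2. These are twice the initial values with the players exchanged, and the next profile is $(4,6)=\sigma(6,4)$. So we have a lap with $r=2$.

\emph{Stability.} Let $V$ be the span of the columns of $U^B$. All score increments lie in $V\times V$. Hence $\Sigma\cap(V\times V)$ is invariant under $P$, and on the quotient by it $P$ acts as $\sigma$, with eigenvalues $\pm1$.

On $\Sigma\cap(V\times V)$ we parametrize the scores by $(w,w',m')$. Here $w$ is the triple $(x,y,z)$ of player 1, and $w'$ and $m'$ are the corresponding values of player 2. The value of $m$ for player 1 is determined by the initial tie. Since $F$ and $G$ have slope $2$ in $m$, player 1 spends the times $\frac32H(w)$, $12H(w)$ and $\frac32H(w)$ at prices 2, 5 and 6. The moment at which player 2 moves from 4 to 3 is irrelevant, because columns 3 and 4 are equal. The duration of the last step is a linear function of $(w,w')$ minus $m'$. With $e=(1,8,1)$, the lap map is therefore induced by
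\[
(w,w',m')\ \longmapsto\ \Big(w'+\tfrac32H(w)\,e,\ \ w,\ \ -m'+\lambda(w,w')\Big)
\]
for some linear functional $\lambda$.

This map is block triangular, and its last coordinate contributes the eigenvalue $-1$. In the $(w,w')$ block, the span of $(e,0)$ and $(0,e)$ is invariant. Since $H(e)=1$, the eigenvalues on this span are the roots of $\xi^2=\frac32\xi+1$, namely $2$ and $-\frac12$. On the quotient by this span the block exchanges $w$ and $w'$, which contributes only $\pm1$. Thus $2$ is a simple eigenvalue of $P$, and all other eigenvalues have modulus at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bertrand}]
Normalize $U^B$ so that its first row is zero, and hence so is its first column. By Lemma~\ref{lem:six} and Theorem~\ref{thm:engine}, an open neighborhood of $U^B$ has a trap.

Let $W$ be $U^B$ with its first column replaced by a copy of the second. The table in Section~\ref{sec:bertrand} shows that $W$ is supermodular. For $c=(\gamma,1,1,1,1,1)$ with a small $\gamma>0$, the weights are nondecreasing and $cW$ lies in the neighborhood.

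By Lemma~\ref{lem:weights}, some game in the neighborhood is equivalent to a game $\pi$ for which $Q(a,b)=\pi(a,b)/a$ is positive, strictly decreasing in $a$, strictly increasing in $b$ and strictly log-supermodular. Take $Q$ as the demand of each seller. All these conditions are strict, so every pair of demands close enough to $Q$ satisfies them and defines a game with the same trap.
\end{proof}

\end{document}
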